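\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Bottleneck Bichromatic Non-crossing Matchings\\ Are Hard to Approximate Within a Linear Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points in the plane, we want to pair red with blue points by disjoint segments, keeping the longest segment as short as possible. A matching of minimum total length is an $n$-approximation. We show that this is the best achievable ratio up to a factor of $2+o(1)$: for every $\varepsilon>0$, approximation within $n/2-n^\varepsilon$ is NP-hard. The previously known hardness factor was $1.277$. We also show that it is NP-complete to decide whether a single given segment belongs to some non-crossing red-blue perfect matching, which answers a question of Mantas, Savi\'c and Schrezenmaier.
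\end{abstract}

\section{Introduction}

Let $P$ consist of $n$ red and $n$ blue points in the plane, no three of them collinear. A \emph{matching} of $P$ is a set of $n$ pairwise disjoint segments, each joining a red point to a blue point. The \emph{value} $bn(M)$ of a matching $M$ is the largest length of its segments, and a \emph{bottleneck matching} is a matching of smallest value. A red-blue pair is \emph{feasible} if some matching contains it.

\subsection{Related work}

If crossings are allowed, the smallest value can be found in $O(n^{3/2}\log n)$ time, as shown by Efrat, Itai and Katz in \cite{eik}. Forbidding crossings makes the problem NP-hard. In \cite{carlsson}, Carlsson, Armbruster, Rahul and Bellam proved that it cannot be approximated within a factor less than $1.277$, unless P${}={}$NP.

Exact algorithms have therefore been developed for special point sets. For points in convex position, cubic-time algorithms appear in \cite{abu,biniaz,carlsson}. Savi\'c and Stojakovi\'c reduced the running time to $O(n^2)$, first for uncolored points in \cite{ss1}, and then for red and blue points in \cite{ss2}. Both of their algorithms start from a simple description of the feasible pairs. In \cite{mantas}, Mantas, Savi\'c and Schrezenmaier characterized the feasible pairs of uncolored points in general position. They left open whether feasibility of a red-blue pair can be tested in polynomial time. Miltzow showed in \cite{miltzow} that extending a partial matching is NP-complete, with or without colors, when the number of prescribed segments is unbounded.

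For general point sets one hopes for good approximations, and they exist for closely related problems. Abu-Affash, Carmi, Katz and Trabelsi gave in \cite{abu} a $2\sqrt{10}$-approximation for uncolored points, and remarked that the ratio can be lowered to $(1+\sqrt2)\sqrt5$. Abu-Affash, Bhore, Carmi and Mitchell gave in \cite{trees} an $8\sqrt2$-approximation for bottleneck non-crossing bichromatic spanning trees.

For bichromatic matchings we know only of the folklore ratio $n$. A red-blue pairing of minimum total length has no crossings, by the triangle inequality, and its total length is at most $n$ times the value of a bottleneck matching. (It suffices to round the lengths to polynomially many bits, since in general position the gain from removing a crossing is at least inverse exponential in the input size.)

\subsection{Bichromatic non-crossing matchings for general point sets and our results}

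We prove that the folklore ratio has the right order of magnitude. For every fixed $\varepsilon>0$, it is NP-hard to approximate the value of a bottleneck matching within $n/2-n^\varepsilon$ (Theorem~\ref{thm:main}). Hence, unless P${}={}$NP, the best ratio achievable in polynomial time lies between $(1/2-o(1))n$ and $n$. We do not determine the leading constant. On the way, we prove that deciding whether a pair is feasible is NP-complete (Theorem~\ref{thm:feasible}).

The earlier hardness proofs for bottleneck matchings place gadgets in the plane, and rely on the length bound to keep the gadgets from interfering. This is of no use when segments may be $\Omega(n)$ times too long. Instead, we encode a whole formula in the convex layers of two tiny clusters, without any reference to lengths. The encoding needs just one restriction: certain red points, the sources, must not be matched to certain blue points, the sinks. One prescribed segment can enforce this restriction. So can two long chains of points, which act as walls unless the matching has a segment spanning an entire chain.

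All our coordinates are rationals with polynomially many bits. Their spread is not polynomially bounded. We will use the standard fact that strict polynomial inequalities of bounded degree in such numbers survive when the points are moved by a sufficiently small amount, which again has polynomially many bits. Moving the points one at a time within a fine grid, we can thus remove collinearities in polynomial time. This is what we mean by a \emph{perturbation}.

\section{Ordered formulas}

An \emph{ordered formula} on a range $x_a,\ldots,x_b$ of Boolean variables is either a single variable, or has one of the forms
\[
E_1\wedge E_2,\qquad E_1\vee E_2,\qquad \langle E_1,E_2,E_3\rangle:=(E_1\vee E_3)\wedge E_2 .
\]
Here the $E_i$ are ordered formulas on consecutive nonempty ranges that partition $x_a,\ldots,x_b$, in this order. A set $S$ of indices \emph{satisfies} a formula if the formula holds when exactly the variables with indices in $S$ are true. Ordered formulas are monotone. We call two of them \emph{compatible} if they are satisfied by two disjoint sets.

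The proof of the next lemma lays out a planar formula on the two sides of a curve, in the spirit of \cite{lichtenstein,deberg}.

\begin{lemma}\label{lem:hard}
It is NP-hard to decide whether two ordered formulas $F$ and $G$ on $x_1,\ldots,x_N$, where $N\ge2$, are compatible.
\end{lemma}
\begin{proof}
Satisfiability is NP-hard for formulas with at most three literals per clause and a planar variable-clause incidence graph \cite{lichtenstein}. We may assume that every variable occurs at least twice. Replace each variable by one copy per occurrence, and join the copies by a cycle of implications that follows the planar embedding. The graph stays planar, and now each variable occurs exactly three times, with both signs.

Take a plane straight-line drawing in which the vertices have distinct heights. Inside a small disk around each vertex, reroute its edges with a bounded number of bends so that they all leave the vertex to the left. We may choose where to cut their cyclic order. So at a variable we can have the positive edges consecutive, and the negative edges consecutive, from top to bottom.

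Draw an unbounded $y$-monotone polygonal curve $\gamma$ that passes just left of every vertex, where it crosses the edges of that vertex one immediately after another. It needs a bounded number of segments per vertex, and we let it cross the drawing transversally. Number the polynomially many crossing points $1,\ldots,N$ along $\gamma$.

These points cut the drawing into \emph{stars}, one for each vertex, and \emph{arcs}. Every crossing point is an end of exactly one such piece on each side of $\gamma$. We give each piece a requirement. For an arc or a clause star, it is the disjunction of $x_i$ over its ends $i$. For a variable star, it is
\[
\Big(\bigwedge_{i\text{ positive end}}x_i\Big)\vee\Big(\bigwedge_{i\text{ negative end}}x_i\Big).
\]
Let $F$ and $G$ be the conjunctions of the requirements on the left and on the right of $\gamma$.

Both can be written as ordered formulas. Indeed, the ends of a star are consecutive, and the ends of two arcs on the same side do not interleave. If an arc has ends $i<j$ and the pieces it encloses give the formula $E$, then together with the arc they give $\langle x_i,E,x_j\rangle$. If it encloses nothing, we get $x_i\vee x_j$. Neighboring ranges are joined by $\wedge$.

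Now $F$ and $G$ are compatible if and only if each crossing point can be awarded to one of its two pieces so that the points awarded to every piece satisfy its requirement. An edge with $r$ crossing points has $r-1$ arcs, each needing a point. So at most one of the two stars of the edge gets its end on that edge, and we are free to choose which.

Given a satisfying assignment, we favor the clause on the edges of true literals, and the variable on the other edges. This meets all requirements. Conversely, suppose that all requirements are met. Make a variable true exactly when its star gets all its negative ends. Then the variable gets its end on every edge of a false literal. Each clause gets some end, so it contains a true literal.
\end{proof}

Our next goal is to express an ordered formula through a growing sequence of convex functions. Let
\[
D=N+1,\qquad W_j=\{2j+2,\,2j+3\},\qquad W=W_0\cup\dots\cup W_N,\qquad J=[0,2N+4].
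\]
We will construct sets $L_1,\ldots,L_D$ of affine functions of a real variable $t$, called \emph{levels}. A function $f\in L_d$ is \emph{exposed} at $t$ if $f(t)$ exceeds the values at $t$ of all other functions in $L_1\cup\dots\cup L_d$. For a nonempty set $A$ of functions, we write $A(t)=\max_{f\in A}f(t)$.

\begin{lemma}\label{lem:levels}
Given an ordered formula $H$ on $x_0,\ldots,x_N$, we can compute in polynomial time a rational $\mu>0$ and levels $L_1,\ldots,L_D$, with $L_D=\{f_0,\ldots,f_N\}$, such that the following holds.
\begin{enumerate}
\item[(i)] At each $t\in W$, the values of any two of the functions differ by at least $\mu$.
\item[(ii)] Every function is exposed at some point of $W$, and $f_j$ is exposed at both points of $W_j$.
\item[(iii)] Let $A_1,\ldots,A_D$ be nonempty subsets of $L_1\cup\dots\cup L_D$ with $A_1(t)<\dots<A_D(t)$ for all $t\in W$. Then $\{j:f_j\in A_D\}$ satisfies $H$.
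\item[(iv)] If $S$ satisfies $H$, then there are nonempty sets $A_d\subseteq L_d$ with $A_D=\{f_j:j\in S\}$ and $A_{d+1}(t)\ge A_d(t)+\mu$ for all $t\in J$ and $d<D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subformula $E$, let $W(E)$ be the union of the sets $W_j$ over its variables $x_j$. We maintain a list of subformulas whose ranges partition the variables. The current level has one function $f_E$ for each $E$ in the list, and $f_E$ is exposed on all of $W(E)$. At the start the list is just $H$, and $L_1$ consists of $f_H=0$.

In round $e=1,2,\ldots$ we replace one subformula $E$ by its two or three parts. Put $C=2N+5$ and $\eta_e=(40C)^{-e}$. Each new function has the form $f_{E'}+\eta_e u$, where $E'$ is in the old list. We call $f_{E'}$ its \emph{parent} and $u$ its \emph{offset}. Let $a$ be the half-integer between $W(E_1)$ and $W(E_2)$.

If $E$ has two parts, we create one level. The functions $f_{E_1}$ and $f_{E_2}$ have parent $f_E$ and offsets
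\[
\beta+(a-t)\qquad\text{and}\qquad\beta+(t-a),
\]
where $\beta=1/4$ for a conjunction and $\beta=C$ for a disjunction. Every other formula in the list gets a new function with offset $1$ from its old one.

If $E=\langle E_1,E_2,E_3\rangle$, we create two levels. Let $b$ be the half-integer between $W(E_2)$ and $W(E_3)$, and let $c=(a+b)/2$, so that $a+1\le c\le b-1$. On the first new level, $f_E$ is the parent of two functions, with offsets
\[
g_1=C-(t-c),\qquad g_2=C+(t-c).
\]
On the second, it is the parent of $f_{E_1},f_{E_2},f_{E_3}$, with offsets
\[
h_1=g_1+(a-t)+\tfrac14,\qquad h_2=g_1+(t-a)=g_2+(b-t),\qquad h_3=g_2+(t-b)+\tfrac14 .
\]
Every other formula in the list gets offset $1$ on the first level and offset $2$ on the second. Each level has one function more than the previous one, so we end with exactly $D$ levels. We put $f_j=f_{x_j}$.

Before round $e$, all values at integers are multiples of $\eta_{e-1}/4$. On $J$, a new function differs from its parent by at most $4C\eta_e=\eta_{e-1}/10$. Therefore, for $E'$ in the old list and $t\in W(E')$, the function $f_{E'}$ and its children are larger than all the other functions constructed so far. Among themselves they compare as their offsets do, with offset $0$ for $f_{E'}$. It follows from the formulas that each $f_{E_i}$ is exposed on $W(E_i)$, and that the functions with offsets $g_1$ and $g_2$ are exposed at $a-1/2$ and $b+1/2$, respectively. This proves the invariant and (ii).

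We turn to (iii). Let $d<D$, and let $f\in A_d$ be exposed at $t\in W$. Then $A_{d+1}$ contains a function that is larger at $t$, and this function has a higher level than $f$. By downward induction, $A_d\subseteq L_1\cup\dots\cup L_d$. In particular, $A_1=\{f_H\}$.

We claim that after each round, ending at level $d$ say, $H$ becomes true if we declare true those $E$ in the list that have $f_E\in A_d$. A declared formula that is not replaced stays declared. Indeed, on each new level its new function is the only available one that exceeds its old function at its own points of $W$. Suppose that a declared $E$ is replaced. If $E=E_1\vee E_2$, comparing values at any point of $W(E)$ shows that $E_1$ or $E_2$ is declared. If $E=E_1\wedge E_2$, then only $f_{E_i}$ exceeds $f_E$ on $W(E_i)$, so both are declared.

If $E$ has three parts, the next set contains the function with offset $g_1$ or the one with offset $g_2$. The only offset above $g_1$ at $a-1/2$ is $h_1$, and at $a+1/2$ it is $h_2$. So in the first case $E_1$ and $E_2$ are declared. In the second case the points $b\pm1/2$ show that $E_2$ and $E_3$ are declared. The claim follows, and after the last round it is (iii).

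For (iv), take the functions $f_E$ of those $E$ in the list that $S$ satisfies. When a satisfied formula with three parts is replaced, take the offset $g_1$ on the intermediate level if $E_1$ is satisfied, and $g_2$ otherwise. On $J$, the larger offset of a conjunction is at least $1/4$. Each offset of a disjunction is at least $1$, and so are $g_1$ and $g_2$. Moreover,
\[
\max\{h_1,h_2\}\ge g_1+\tfrac18,\qquad \max\{h_2,h_3\}\ge g_2+\tfrac18 .
\]
Thus the maximum grows by at least $\eta_N/8$ at every step.

All comparisons used above are strict. Adding distinct, sufficiently small constants to the functions preserves them and removes all ties on $W$. This gives (i), and (iv), for a suitable $\mu$.
\end{proof}

\section{Matchings with no source-sink segment}

Fix ordered formulas $F$ and $G$ on $x_1,\ldots,x_N$, and let $m=2N$ and $k=Dm$. We first place three kinds of \emph{sites}: sources, sinks and relays, see Figure~\ref{fig:core}. By \emph{reflection} we always mean the reflection in the line $y=1$.

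\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=3,yscale=1.15,font=\small]
\draw (-1,-0.95)--(0,0)--(0.3,1);
\draw (-1,2.95)--(0,2)--(0.42,1);
\draw[very thick] (-0.5,-0.4)--(-0.5,2.4);
\draw[dashed] (-0.5,-0.4)--(-1.8,-1.05);
\draw[dashed] (-0.5,2.4)--(-1.8,3.05);
\draw[red,line width=3pt] (-1,-1.02)--(-1,-0.88) (-1,2.88)--(-1,3.02);
\draw[blue,line width=2pt] (0.1,1)--(0.48,1);
\node at (0,0) {$\bullet$}; \node at (0,2) {$\bullet$};
\node[right] at (0.02,-0.05) {lower relays ($F$)};
\node[right] at (0.02,2.05) {upper relays ($G$)};
\node[right] at (0.5,1) {sinks};
\node[below] at (-1,-1.02) {lower sources};
\node[above] at (-1,3.02) {upper sources};
\node[left] at (-0.5,1) {$s$};
\node[above] at (-1.6,-0.92) {$R$}; \node[below] at (-1.6,2.92) {$R'$};
\end{tikzpicture}
\caption{The sites, two routes, the segment $s$, and the rays $R$ and $R'$.}
\label{fig:core}
\end{figure}

The $k$ \emph{lower sources} are distinct points $(-1,y)$ with $-1\le y\le-9/10$. Their reflections are the \emph{upper sources}.

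There are $2k$ distinct \emph{sinks}. Each has the form $(1/\tau,1)$, and we call $\tau$ its \emph{slope}. They form groups $X_0,\ldots,X_N$, with
\[
|X_0|=1,\qquad |X_1|=\dots=|X_{N-1}|=2,\qquad |X_N|=2k-2N+1 .
\]
For $j<N$, the slopes of $X_j$ lie in the middle third of $[2j+2,2j+3]$. The slopes of $X_N$ lie in the middle third of $[2N+3,2N+4]$, so they exceed all of $W$. For $1\le j\le N$, exactly $2j-1$ sinks have slope below $2j+2$.

For a point $z=(x,y)$, let $\varphi_t(z)=tx-y$. This identifies points with affine functions of $t$. Apply Lemma~\ref{lem:levels} to $H=x_0\wedge F$. For each resulting function $f$, take the points corresponding to $f+i\mu/(2m)$ for $i=1,2,\ldots$, and call them the \emph{column} of $f$. The column of $f_j\in L_D$ has $m-j$ points, and every other column has $m$ points. Scale all these points towards the origin until
\[
|x|,\ |y|,\ |\varphi_t(x,y)|<\omega:=\frac1{100(N+2)}\qquad\text{for all }t\in J .
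\]
The resulting points are the \emph{lower relays}. For all $t\in J$ they satisfy the following.
\begin{enumerate}
\item[(R1)] Along a column, $\varphi_t$ is strictly increasing.
\item[(R2)] If $g(t)\ge f(t)+\mu$, then $\varphi_t$ is larger at every relay in the column of $g$ than at every relay in the column of $f$.
\end{enumerate}
The \emph{upper relays} are obtained in the same way from $x_0\wedge G$, followed by reflection. We perturb the relays, keeping these properties, so that no relay is collinear with two other sites. Note that a sink $w$ of slope $\tau$ has
\begin{equation}\label{eq:sink}
\varphi_t(w)=\frac{t-\tau}{\tau},\qquad\text{and so }|\varphi_t(w)|>\omega\text{ whenever }|t-\tau|\ge\tfrac13 .
\end{equation}

A \emph{link} is a segment between two sites, at least one of which is a relay. A link contains no third site. Hence two links with four distinct ends either are disjoint or cross properly. Choose a positive $\rho<10^{-3}$ so small that moving the sites, and the ends of links, by up to $2\rho$ preserves these two relations, keeps each site away from the other sites and from the links not ending in it, and preserves all strict inequalities between $x$-coordinates.

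We now define the point set $Q$. The sources are red and the sinks are blue. Each relay $z$ is replaced by a blue point $z-(\rho,0)$ and a red point $z+(\rho,0)$. In everything that follows, each point of $Q$ may additionally be moved by less than $\rho/2$, which allows us to bring it into general position.

Consider a matching of $Q$ in which no source is matched to a sink. From a source, follow its segment to the blue point of a relay, continue from the red point of that relay, and so on. In this way we get $2k$ vertex-disjoint paths of links, called \emph{routes}, from the sources to the sinks. By the choice of $\rho$, they are pairwise disjoint as curves.

Suppose that the last relay of a route is a lower one. Take the maximal run of lower relays preceding the sink, together with the site before this run and with the sink. We call this part of the route a \emph{lower tail}. It starts at a source or at an upper relay. Its \emph{slope} is the slope of its sink. \emph{Upper tails} are defined symmetrically. For a lower tail $\Lambda$, let $\Lambda(t)$ be the maximum of $\varphi_t$ over its lower relays.

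\begin{lemma}\label{lem:nested}
Let $\Lambda$ and $\Lambda'$ be lower tails with slopes $\tau>\tau'$. Then $\Lambda(t)<\Lambda'(t)$ for all $t\in W$ with $t<\tau'$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda'(t)\le\Lambda(t)=\varphi_t(v)$, where $v$ is a lower relay of $\Lambda$. Let $\Gamma$ be the curve consisting of the downward vertical ray from $v$, the part of $\Lambda$ from $v$ to its sink, and the upward vertical ray from that sink. It lies in the strip $-\omega\le x\le1/\tau$. Extend $\Lambda'$ by a horizontal ray going left from its first site. The extended curve traverses the strip, since it ends at $x=1/\tau'>1/\tau$. So it must meet $\Gamma$.

The horizontal ray misses $\Gamma$, since it starts either at $x=-1$ or at an upper relay, which is above $y=1$ and left of $x=1/\tau$. The tails are disjoint. The upward ray misses $\Lambda'$, since only the last link of $\Lambda'$ reaches $x=1/\tau$, and there it is below $y=1$.

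It remains to consider the downward ray. As $t\ge2$, we have $\varphi_t\le-1$ at the first site of $\Lambda'$. By (\ref{eq:sink}), we have $\varphi_t<-\omega$ at its sink. Thus $\Lambda'$ lies in the half-plane $\varphi_t\le\varphi_t(v)$, which contains no point directly below $v$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:sound}
If $Q$ has a matching with no source-sink segment, then $F$ and $G$ are compatible.
\end{lemma}
\begin{proof}
There are $2k$ tails. By symmetry, assume that $k'\ge k$ of them are lower, and denote these by $\Lambda_1,\ldots,\Lambda_{k'}$ in order of decreasing slope. Put $i_d=(d-1)m+1$. Only $2N-1$ sinks lie outside $X_N$, and $k-(2N-1)=i_D$, so the first $i_D$ tails end in $X_N$. By Lemma~\ref{lem:nested},
\[
\Lambda_1(t)<\Lambda_2(t)<\dots<\Lambda_{i_D}(t)\qquad\text{for all }t\in W .
\]

Let $A_d$ be the set of functions whose columns are visited by $\Lambda_{i_d}$. Fix $t\in W$. By Lemma~\ref{lem:levels}(i) and (R2), the values of $\varphi_t$ on different columns occupy disjoint intervals, ordered as the values of the functions at $t$. A column has at most $m$ relays, so the $m+1$ values $\Lambda_{i_d}(t),\ldots,\Lambda_{i_{d+1}}(t)$ do not all come from one column. Hence $A_d(t)<A_{d+1}(t)$. By Lemma~\ref{lem:levels}(iii), the set $S=\{j:f_j\in A_D\}$ satisfies $x_0\wedge F$.

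Let $j\in S$ and $t=2j+2$. At this $t$, the column of $f_j$ has larger values than all other columns, and $\Lambda_{i_D}$ visits it. By Lemma~\ref{lem:nested}, every later tail of slope greater than $t$ visits it too. The column has $m-j$ relays, and $(i_D-1)+(m-j)=k-j$. Therefore,
\begin{equation}\label{eq:count}
\text{for $j\in S$, at most $k-j$ lower tails have slope greater than $2j+2$.}
\end{equation}

As $0\in S$ and all slopes exceed $2$, this gives $k'=k$. So there are $k$ upper tails, and the same argument yields a set $T$ that satisfies $x_0\wedge G$ and has property (\ref{eq:count}) for upper tails. If some $j\ge1$ were in both $S$ and $T$, at most $2k-2j$ sinks would have slope greater than $2j+2$. But there are $2k-2j+1$ such sinks. Thus $S\setminus\{0\}$ and $T\setminus\{0\}$ are disjoint.
\end{proof}

In the converse statement we also need to leave room for obstacles. Let $o=(-1/2,-2/5)$, let $o'=(-1/2,12/5)$ be its reflection, and let $s$ be the segment $oo'$. Let $R$ be the ray from $o$ in direction $(-2,-1)$, and let $R'$ be its reflection.

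\begin{lemma}\label{lem:complete}
If $F$ and $G$ are compatible, then $Q$ has a matching in which every segment has vertical extent less than $2$ and distance more than $1/100$ from $s\cup R\cup R'$.
\end{lemma}
\begin{proof}
By monotonicity, there are sets $S$ and $T$ satisfying $x_0\wedge F$ and $x_0\wedge G$, with $S\cap T=\{0\}$ and $S\cup T=\{0,\ldots,N\}$. Put $c_j=j$ for $j\in S$, and $c_j=j-1$ otherwise. We split the sinks into $k$ lower and $k$ upper ones so that, for $1\le j\le N$, exactly $c_j$ of the $2j-1$ sinks in $X_0\cup\dots\cup X_{j-1}$ are lower. This is possible since $c_1\in\{0,1\}$ and $c_{j+1}-c_j\in\{0,1,2\}$. Now $X_j\cup\dots\cup X_N$ has exactly $k-j$ lower sinks if $j\in S$, and exactly $k-j$ upper sinks if $j\in T$. We construct the routes to the lower sinks. The upper ones are symmetric.

Route $i$ gets the $i$-th lower source from the top, and the lower sink with the $i$-th largest slope $\tau_i$. At most $N$ lower sinks are outside $X_N$, so the first $(D-1)m+1$ routes end in $X_N$. Let $A_1,\ldots,A_D$ be the sets given for $S$ by Lemma~\ref{lem:levels}(iv). We give route $i$ one relay from the column of each function in
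\[
\begin{cases}
A_d & \text{if $(d-1)m<i\le dm$ and $d<D$},\\
A_D & \text{if $i>(D-1)m$ and its sink is in $X_N$},\\
\{f_j:j\in S,\ j\le l\}\cup\{f_l\} & \text{if its sink is in $X_l$ with $l<N$}.
\end{cases}
\]
The relays of each column are handed out in increasing order, and there are enough of them. A column from a level below $D$ is used at most $m$ times. The column of $f_j$ is used $k-j-(D-1)m=m-j$ times if $j\in S$, and at most $2\le m-j$ times otherwise.

Let $i<k$, and let $v$ be a relay given to route $i$. We claim that
\begin{equation}\label{eq:cover}
\text{for each $t\in[0,\tau_{i+1}+\tfrac13]$, some relay $v'$ given to route $i+1$ has $\varphi_t(v')>\varphi_t(v)$.}
\end{equation}
If route $i+1$ also uses the column of $v$, this is (R1). If $i=dm$, it follows from Lemma~\ref{lem:levels}(iv) and (R2). In the only remaining case, $v$ is in the column of some $f_j$, and route $i+1$ ends in $X_l$ with $l<j$. By Lemma~\ref{lem:levels}(i) and (ii), the affine function $f_l-f_j$ is at least $\mu$ at $2l+3$ and negative at $2j+2$. So it is at least $\mu$ for all $t\le 2l+3$. As $\tau_{i+1}+1/3\le2l+3$, the claim follows from (R2).

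Let $\Pi_i$ be the lower boundary of the convex hull of the sites given to route $i$. It is the graph of a convex function and runs from the source to the sink. It visits a relay, since the segment from the source to the sink passes above all lower relays. Its first link has positive slope. Its last link has slope less than $\tau_i+1/3$, by (\ref{eq:sink}).

We show that $\Pi_i$ lies strictly above $\Pi_{i+1}$. By convexity, it suffices to check this for its vertices. It holds for the source and the sink, by the way they were ordered. Suppose that a relay $v$ of $\Pi_i$ lies on or below a link of $\Pi_{i+1}$, and let $t$ be the slope of that link. Then $t\in[0,\tau_{i+1}+1/3]$, and no site given to route $i+1$ has a larger value of $\varphi_t$ than $v$. This contradicts (\ref{eq:cover}).

So the lower routes are pairwise disjoint. Apart from their sinks they lie below $y=1$, so they also miss the upper routes. For each link of a route, match the red point at its left end to the blue point at its right end. For each relay on no route, match its two points to each other. Two segments that are consecutive on a route are separated by the vertical line through their common relay. All other pairs of segments are disjoint by the choice of $\rho$.

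Each link used has vertical extent at most $1+\omega$. The first link of a lower route starts at least $1/4$ below $R$, has slope less than $1.1$, and passes $x=-1/2$ at height less than $-0.44$. The other links lie in $x>-\omega$. So all routes and relays are at distance more than $1/50$ from $s\cup R\cup R'$, and the bounds in the statement follow.
\end{proof}

Every sink has $0<x<1/2$. Hence a segment from a lower source to a sink meets the line $x=-1/2$ at a height between $-1/3$ and $1$. By symmetry, every source-sink segment crosses $s$.

\begin{theorem}\label{thm:feasible}
It is NP-complete to decide whether a given red-blue pair is feasible in a set of $n$ red and $n$ blue points in general position.
\end{theorem}
\begin{proof}
A matching is a certificate, so the problem is in NP. Add to $Q$ a red point at $o$ and a blue point at $o'$, and perturb $Q$ to get general position. If $F$ and $G$ are compatible, then $s$ can be added to the matching of Lemma~\ref{lem:complete}. Conversely, a matching containing $s$ has no source-sink segment, so $F$ and $G$ are compatible by Lemma~\ref{lem:sound}. Hardness now follows from Lemma~\ref{lem:hard}.
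\end{proof}

This also settles the bichromatic \textsc{MinMin} problem left open in \cite{mantas}, which asks for a matching whose shortest segment is as short as possible. We may assume that $o$ and $o'$ are the only two points with the same $x$-coordinate. Compressing the plane vertically then makes $s$ more than $2^n$ times shorter than any other segment. So that problem is NP-hard even to approximate within $2^n$.

\section{Approximating bottleneck matching}

We now replace the prescribed segment by two chains of points along $R$ and $R'$. Let $K\ge10$ be an integer and let $\delta=1/K$. We use affine coordinates $(p,q)$, standing for the point
\[
o+(p-K)\,(4,2)+q\,(0,K^{-6}).
\]
In these coordinates, the \emph{lower chain} consists of the blue and red points
\[
b_i=(i,\ i^2)\quad(1\le i\le K),\qquad r_i=\big(i-\delta,\ (i-\delta)^2-2\delta\big)\quad(0\le i<K).
\]
All of them are within distance $K^{-4}$ of $R$. The \emph{upper chain} is the reflection of the lower one. Let $P$ be the union of $Q$ and the two chains. We discuss the lower chain, and call the blue points outside it \emph{foreign}.

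\begin{lemma}\label{lem:chain}
The segments $r_ib_{i+1}$, for $0\le i<K$, are pairwise disjoint. If a matching of $P$ contains $r_0b_j$ with $j<K$, then it matches the points of the lower chain among themselves and contains $r_{K-1}b_K$.
\end{lemma}
\begin{proof}
Let $h<i\le l$, with $i<K$. The red points lie on the parabola $q=p^2-2\delta$ and the blue points lie above it. So $r_i$ is strictly below the segment $r_hb_l$. We determine which segments starting at $r_i$ can avoid $r_hb_l$.

Every foreign point is at least $1/10$ above the line of $R$, so it has $q\ge K^6/10$. It also has $0\le p\le K+1$. A segment from $r_i$ to such a point therefore rises above $q=K^2$ before $p$ has changed by $\delta$. The segment $r_hb_l$ extends at least $\delta$ to both sides of $r_i$ and stays in $q\le K^2$. So the two segments cross.

Next, let $l'>l$ and put $u=i-\delta$. At $p=l$, the height of $r_ib_{l'}$ above $b_l$ is
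\[
\frac{l'-l}{l'-u}\,\Big((l-u)(l'-u)-2\delta\Big).
\]
If $i=l$ and $l'=l+1$, this is negative, as $\delta(1+\delta)<2\delta$. In all other cases it is positive, as $(l-u)(l'-u)\ge\delta(2+\delta)$, and then $r_ib_{l'}$ crosses $r_hb_l$.

In particular, $r_lb_{l+1}$ is below $r_{l-1}b_l$ at both ends of their common range $l-\delta\le p\le l$. Non-consecutive segments $r_ib_{i+1}$ have disjoint ranges. This proves the first statement.

Now let a matching contain $r_0b_j$ with $j<K$. By the above, none of $r_1,\ldots,r_{j-1}$ is matched to a foreign point or to a point $b_{l'}$ with $l'>j$. So $r_0,\ldots,r_{l-1}$ are matched to $b_1,\ldots,b_l$, in some order, for $l=j$. Whenever this holds for some $l<K$, the partner of $b_l$ is some $r_h$ with $h<l$, and the only partner left for $r_l$ is $b_{l+1}$. The second statement follows by induction on $l$.
\end{proof}

The proof uses only that certain segments cross properly and certain others are disjoint. So the lemma remains true after a perturbation, and by symmetry it holds for the upper chain as well. We can now put everything together.

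\begin{theorem}\label{thm:main}
For every fixed $0<\varepsilon<1$, it is NP-hard to approximate the value of a bottleneck matching of $n$ red and $n$ blue points in general position within a factor of $n/2-n^\varepsilon$.
\end{theorem}
\begin{proof}
Given $F$ and $G$, let $n_0$ be the number of red points of $Q$, and take $K=(n_0+10)^{\lceil1/\varepsilon\rceil}$. Construct $P$ and perturb it into general position. It has $n=2K+n_0$ points of each color, and the construction takes polynomial time.

Suppose that $F$ and $G$ are compatible. Take the matching of $Q$ from Lemma~\ref{lem:complete}, and the segments $r_ib_{i+1}$ of both chains. The chains stay close to $R$ and $R'$, so by Lemma~\ref{lem:chain} these segments form a matching of $P$. Each of them has vertical extent less than $2+3/K$.

Suppose that $F$ and $G$ are not compatible, and consider any matching of $P$. Assume that in both chains $r_0$ is matched to some $b_j$ of its own chain with $j<K$. By Lemma~\ref{lem:chain}, the points of $Q$ are then matched among themselves, and both segments $r_{K-1}b_K$ are present. Up to an error below $10^{-3}$, the lower of these two segments has height $-0.65$ at $x=-1$ and ends at $o=(-1/2,-2/5)$. A segment from a lower source to a sink starts below it and passes above its end, so they cross. The same holds on the upper side. Hence no source is matched to a sink, contradicting Lemma~\ref{lem:sound}.

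So in one of the chains, say the lower one, $r_0$ is matched to $b_K$ or to a foreign point. Before the perturbation, $r_0$ has $y<-2/5-2K$, while $b_K$ and all foreign points have $y>-2/5$. The matching therefore has a segment of vertical extent more than $2K$.

Finally, compress the plane horizontally until $P$ has width less than $1/K$. This changes neither the set of matchings nor the vertical extents. The value of a bottleneck matching is now less than $2+4/K$ if $F$ and $G$ are compatible, and more than $2K$ if they are not. Since $n^\varepsilon\ge n_0+10$, the ratio of these bounds is
\[
\frac{K^2}{K+2}>K-2>K+\frac{n_0}2-n^\varepsilon=\frac n2-n^\varepsilon .
\]
An approximation within this factor would decide compatibility, which is NP-hard by Lemma~\ref{lem:hard}.
\end{proof}

\begin{thebibliography}{11}

\bibitem{trees}
A.~K. Abu-Affash, S.~Bhore, P.~Carmi, and J.~S.~B. Mitchell.
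\newblock Planar bichromatic bottleneck spanning trees.
\newblock arXiv:2004.08854, 2020.

\bibitem{abu}
A.~K. Abu-Affash, P.~Carmi, M.~J. Katz, and Y.~Trabelsi.
\newblock Bottleneck non-crossing matching in the plane.
\newblock {\em Computational Geometry}, 47(3):447--457, 2014. See also arXiv:1202.4146.

\bibitem{deberg}
M.~de Berg and A.~Khosravi.
\newblock Optimal binary space partitions for segments in the plane.
\newblock {\em International Journal of Computational Geometry and Applications}, 22(3):187--205, 2012.

\bibitem{biniaz}
A.~Biniaz, A.~Maheshwari, and M.~Smid.
\newblock Bottleneck bichromatic plane matching of points.
\newblock In {\em Canadian Conference on Computational Geometry}, 2014.

\bibitem{carlsson}
J.~G. Carlsson, B.~Armbruster, S.~Rahul, and H.~Bellam.
\newblock A bottleneck matching problem with edge-crossing constraints.
\newblock {\em International Journal of Computational Geometry and Applications}, 25(4):245--261, 2015.

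\bibitem{eik}
A.~Efrat, A.~Itai, and M.~J. Katz.
\newblock Geometry helps in bottleneck matching and related problems.
\newblock {\em Algorithmica}, 31(1):1--28, 2001.

\bibitem{lichtenstein}
D.~Lichtenstein.
\newblock Planar formulae and their uses.
\newblock {\em SIAM Journal on Computing}, 11(2):329--343, 1982.

\bibitem{mantas}
I.~Mantas, M.~Savi\'c, and H.~Schrezenmaier.
\newblock New variants of perfect non-crossing matchings.
\newblock arXiv:2001.03252, 2020.

\bibitem{miltzow}
T.~Miltzow.
\newblock Augmenting a geometric matching is NP-complete.
\newblock arXiv:1206.6360, 2012.

\bibitem{ss1}
M.~Savi\'c and M.~Stojakovi\'c.
\newblock Faster bottleneck non-crossing matchings of points in convex position.
\newblock arXiv:1602.04922, 2016.

\bibitem{ss2}
M.~Savi\'c and M.~Stojakovi\'c.
\newblock Structural properties of bichromatic non-crossing matchings.
\newblock arXiv:1802.06301, 2018.

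\end{thebibliography}

\end{document}
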